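\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\var}{var}

\begin{document}

\begin{center}
{\Large\bf Short Proofs of Consequences of Devroye Inequality.\\
Almost-Sure Central Limit Theorem, Periodogram\\ and Invariant Density}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give a short proof of a theorem of Chazottes, Collet and
Schmitt: under Devroye inequality, the central limit theorem implies its
almost-sure version in the Kantorovich distance. The proof tests the
empirical measures only against the functions $|x-t|$. It uses no decay of
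correlations and applies to any limit law. We also replace the two other
long proofs of their article. For the integrated periodogram, a lag-by-lag
estimate gives a uniform mean square error of order $(\log n)^2/n$, in place
of $(\log n)^{4/3}/n^{2/3}$. In the appendix, one telescoping sum gives the
Besov regularity of the invariant density for Young's interval maps, with a
larger range of exponents.

\bigskip
\noindent{\bf Keywords}. Variance inequality, almost-sure central limit
theorem, Kantorovich distance, integrated periodogram, Besov space.
\end{abstract}

\tableofcontents

\section{Introduction and set-up}

Suppose that a measure or a function is estimated from $n$ observations of a
stationary process. The error is usually a supremum, over test functions or
over frequencies. A variance inequality controls the fluctuations of such a
supremum, but does not directly control its size.

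Chazottes, Collet and Schmitt \cite{CCS} derived a series of statistical
results from one variance inequality, which they call Devroye inequality.
They do not label any of them as the main one. We take the main theorem to be
their almost-sure central limit theorem \cite[Theorem 8.1]{CCS}, which closes
the body of the article and is invoked as an abstract criterion in later work
\cite{CCRV,CMU}. It is proved in Section \ref{s:asclt}. Two other results of
\cite{CCS} have long proofs: Theorem 3.1 on the integrated periodogram, and
Theorem C.1 on the invariant density. They are proved in Section \ref{s:per}
and Appendix \ref{s:besov}. The remaining results of \cite{CCS} already have
short proofs and are not revisited.

For the two probabilistic theorems, \cite{CCS} approximates the supremum by a
maximum over a finite set. Here Devroye inequality is applied only to
explicit averages, and the supremum is then handled by a deterministic
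argument. Each of our three statements contains the original one. The three
proofs are independent of each other and use no result proved in \cite{CCS}.
Earlier work is discussed after each proof.

Throughout, $(X_k)_{k\ge1}$ is a stationary process with values in $\R^d$,
and $\|X_k\|\le A$ almost surely. For $\eta\in\,]0,1]$ and
$K:(\R^d)^n\to\R$, let $L_j(K)$ be the least constant such that replacing
the $j$th argument $x_j$ by any $\tilde x_j$ changes $K$ by at most
$L_j(K)\|x_j-\tilde x_j\|^\eta$, whatever the other arguments are.

\begin{definition}[Devroye inequality]
The process satisfies Devroye inequality with exponent $\eta$ and constant
$D$ if, for every $n\ge1$ and every $K$ whose constants $L_j(K)$ are finite,
\begin{equation}\label{DEV}
\var K(X_1,\dots,X_n)\le D\sum_{j=1}^n L_j(K)^2 .
\end{equation}
\end{definition}

Inequality \eqref{DEV} is the standing assumption of \cite{CCS}, and of
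Sections \ref{s:per} and \ref{s:asclt} below. It is established in
\cite{CCS0} for the dynamical systems of Young \cite{Y}.

The letter $u$ denotes an $\eta$-H\"older function $\R^d\to\R$ with H\"older
constant $L_u$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random
variable and put $Y_j=u(X_j)-\E u(X_1)$. A special case of \eqref{DEV} is
\begin{equation}\label{lin}
\Big\|\sum_{j=1}^n b_jY_j\Big\|_2^2\le DL_u^2\sum_{j=1}^n b_j^2
\qquad(b_1,\dots,b_n\in\R).
\end{equation}

\section{Integrated periodogram}\label{s:per}

Following the indexing of \cite{CCS}, let $C(k+1)=\E(Y_1Y_{k+1})$ be the
covariance at lag $k$. Let $\bar Y=\frac1n\sum_{j=1}^nY_j$ and
$$
P(s)=\frac1{\sqrt n}\sum_{j=1}^ne^{-ijs}Y_j,\qquad
\tilde P(s)=\frac1{\sqrt n}\sum_{j=1}^ne^{-ijs}(Y_j-\bar Y).
$$
The integrated periodograms, centred at the true mean and at the sample mean
respectively, are
$$
J_n(\omega)=\int_0^\omega|P(s)|^2\,ds,\qquad
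\tilde J_n(\omega)=\int_0^\omega|\tilde P(s)|^2\,ds .
$$

\begin{hypothesis}\label{h:cov}
The series $\sum_{\ell\ge1}|C(\ell)|/\ell$ converges.
\end{hypothesis}

Under this hypothesis one can define
\begin{align*}
J(\omega)&=C(1)\,\omega+2\sum_{k\ge1}\frac{\sin k\omega}{k}\,C(k+1),\\
\Delta_n&=\frac2n\sum_{k=1}^{n-1}|C(k+1)|+2\sum_{k\ge n}\frac{|C(k+1)|}{k}.
\end{align*}
All suprema in this section are over $\omega\in[0,2\pi]$.

\begin{theorem}\label{t:per}
Under Hypothesis \ref{h:cov}, for every $n\ge1$,
$$
\big\|\sup|\tilde J_n-J|\,\big\|_2\le
8\sqrt D\,A^\eta L_u^2\ \frac{2\pi+1+\log n}{\sqrt n}+\Delta_n .
$$
\end{theorem}

\noindent{\bf Remark}. Theorem 3.1 of \cite{CCS} bounds
$\E\sup|\tilde J_n-J|^2$ by
$$
\Gamma\inf_{N\ge1}\left\{N\left[
\frac{C(1)^2+DA^{2\eta}L_u^4(1+\log n)^2}{n}+\Delta_n^2\right]
+\left[\frac{C(1)}N+\Delta_N\right]^2\right\}.
$$
For every $N\ge1$ the expression in braces is at least
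$DA^{2\eta}L_u^4(1+\log n)^2/n+\Delta_n^2$. That theorem therefore follows
from ours, with $\Gamma=128(2\pi+1)^2$.

\begin{proof}
Put $M=2A^\eta L_u$ and $\epsilon=ML_u\sqrt{D/n}$. Almost surely
$|Y_j|\le M$. Hence $Y_j=v(X_j)$, where $v$ is the function $u-\E u(X_1)$
truncated at $\pm M$, whose H\"older constant is at most $L_u$. Consider the
empirical covariances
$$
c_k=\frac1n\sum_{j=1}^{n-k}v(X_j)v(X_{j+k}),\qquad 0\le k<n .
$$
Each variable occurs in at most two factors, so all the H\"older constants of
$c_k$ are at most $2ML_u/n$. By \eqref{DEV},
$\|c_k-\E c_k\|_2\le2\epsilon$. Expanding $|P|^2$ and integrating gives
\begin{equation}\label{fourier}
J_n(\omega)=c_0\,\omega+2\sum_{k=1}^{n-1}\frac{\sin k\omega}{k}\,c_k .
\end{equation}
We bound $|\sin k\omega|$ by $1$ and use the triangle inequality in $L^2$:
\begin{equation}\label{p1}
\big\|\sup|J_n-\E J_n|\,\big\|_2\le
2\epsilon\Big(2\pi+2\sum_{k=1}^{n-1}\frac1k\Big)
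\le4\epsilon\,(\pi+1+\log n).
\end{equation}
Since $\E c_k=(1-k/n)\,C(k+1)$, formula \eqref{fourier} also gives
\begin{equation}\label{p2}
\sup|\E J_n-J|\le\Delta_n .
\end{equation}

It remains to change the centring. By Parseval's identity, $P$ and $\tilde P$
have norm at most $\sqrt{2\pi}\,M$ in $L^2[0,2\pi]$, because
$\sum(Y_j-\bar Y)^2\le\sum Y_j^2\le nM^2$. Their difference has norm
$\sqrt{2\pi}\,|\bar Y|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{p3}
\sup|\tilde J_n-J_n|\le\int_0^{2\pi}|P-\tilde P|\,\big(|P|+|\tilde P|\big)\,ds
\le4\pi M|\bar Y| .
\end{equation}
By \eqref{lin}, the right-hand side has $L^2$ norm at most $4\pi\epsilon$.
Adding this to \eqref{p1} and \eqref{p2} gives the theorem.
\end{proof}

\noindent{\bf Remarks}. Hypothesis \ref{h:cov} is in fact a consequence of
\eqref{DEV}. Indeed, \eqref{lin} with $b_j=C(j)$ yields
$$
\sum_{j\le m}C(j)^2=\E\Big(Y_1\sum_{j\le m}C(j)Y_j\Big)
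\le ML_u\sqrt D\,\Big(\sum_{j\le m}C(j)^2\Big)^{1/2},
$$
so that $\sum_{j\ge1}C(j)^2\le DM^2L_u^2$. The Cauchy--Schwarz inequality now
gives the hypothesis. It also gives $\Delta_n\le2\sqrt2\,\epsilon$, since
$(n-1)n^{-2}+\sum_{k\ge n}k^{-2}\le2/n$. Thus, for every $\eta$-H\"older $u$,
$$
\E\sup|\tilde J_n-J|^2=O\big((1+\log n)^2/n\big).
$$

The proof in \cite{CCS} discretises the frequency twice and needs a lemma on
trigonometric sums. Chazottes and Gou\"ezel \cite[Section 7]{CG} improve its
rate for $J_n$, keeping the grid of frequencies and using an exponential
concentration inequality. Formula \eqref{fourier} is classical, see
\cite{GR}. Bardet, Doukhan and Le\'on \cite{BDL} also pass through the
empirical covariances to obtain uniform results. They work under cumulant
conditions, over Sobolev classes of continuous test functions.

\section{Almost-sure central limit theorem}\label{s:asclt}

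The Kantorovich distance between two probability measures on $\R$ with finite
first moments is
$$
\kappa(\gamma_1,\gamma_2)=\sup\Big\{\int g\,d(\gamma_1-\gamma_2)\ :\
g\text{ is $1$-Lipschitz}\Big\}.
$$
The normalised sums and their logarithmic empirical measures are
$$
W_k=\frac{u(X_1)+\dots+u(X_k)}{\sqrt k},\qquad
\cA_n=\frac1{H_n}\sum_{k=1}^n\frac1k\,\delta_{W_k},\qquad
H_n=\sum_{k=1}^n\frac1k .
$$

\begin{theorem}\label{t:asclt}
Let $(X_k)$ satisfy \eqref{DEV}, and let $u$ be $\eta$-H\"older with
$\E u(X_1)=0$. If $W_k$ converges in law to a probability measure $\gamma$,
then
$$
\lim_{n\to\infty}\kappa(\cA_n,\gamma)=0\quad\text{almost surely.}
$$
\end{theorem}

\noindent{\bf Remark}. Theorem 8.1 of \cite{CCS} is the case
$\gamma=\mathcal N(0,\sigma^2)$, with the further assumptions that
$\sigma^2>0$ and that the covariances are absolutely summable.

\begin{proof}
By \eqref{lin}, $\E W_k^2\le DL_u^2$ for all $k$. So $(W_k)$ is uniformly
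integrable and $\gamma$ has a first moment. Define
$$
U_n(t)=\int|x-t|\,d\cA_n(x)=\frac1{H_n}\sum_{k=1}^n\frac{|W_k-t|}{k},
\qquad U(t)=\int|x-t|\,d\gamma(x).
$$

We first show that almost surely $U_n\to U$ pointwise. Fix $t$. Uniform
integrability gives $\E|W_k-t|\to U(t)$, and hence $\E U_n(t)\to U(t)$. The
H\"older constant of $U_n(t)$ in the variable $X_j$ is at most
$L_uH_n^{-1}\sum_{k\ge j}k^{-3/2}\le3L_u/(H_n\sqrt j)$, so \eqref{DEV} gives
\begin{equation}\label{varU}
\var U_n(t)\le 9DL_u^2/H_n .
\end{equation}
Choose increasing integers $n_m$ with $m^2\le H_{n_m}\le m^2+1$. By
\eqref{varU}, the series $\sum_m\big(U_{n_m}(t)-\E U_{n_m}(t)\big)^2$ has
finite expectation. Therefore $U_{n_m}(t)\to U(t)$ almost surely. Since
$H_nU_n(t)$ is non-decreasing in $n$,
$$
\frac{H_{n_m}}{H_{n_{m+1}}}\,U_{n_m}(t)\le U_n(t)\le
\frac{H_{n_{m+1}}}{H_{n_m}}\,U_{n_{m+1}}(t)
\qquad(n_m\le n\le n_{m+1}).
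$$
Both ratios tend to $1$, so $U_n(t)\to U(t)$ almost surely. Outside one null
set this holds for all rational $t$, and then for all real $t$, because $U_n$
and $U$ are $1$-Lipschitz.

The rest of the proof is deterministic. Fix a sample point outside that null
set, and let $F_n$ and $F$ be the distribution functions of $\cA_n$ and
$\gamma$. The function $U_n$ is convex, with right derivative $2F_n-1$. Thus,
for $h>0$,
$$
\frac{U_n(t)-U_n(t-h)}h\le2F_n(t)-1\le\frac{U_n(t+h)-U_n(t)}h .
$$
If $t$ is not an atom of $\gamma$, then $U'(t)=2F(t)-1$. Letting
$n\to\infty$ and then $h\to0$, we get $F_n(t)\to F(t)$ for all such $t$,
hence for almost every $t$.

Let $\vartheta=\one_{[0,\infty[}$. For a Lipschitz function $g$ we have
$g(x)-g(0)=\int g'(t)\,(\vartheta(t)-\one_{x\le t})\,dt$, so Fubini's theorem
gives
\begin{equation}\label{ibp}
\int g\,d\cA_n=g(0)+\int g'\,(\vartheta-F_n)\,dt ,
\end{equation}
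and likewise for $\gamma$. Put $G_n=|\vartheta-F_n|$ and $G=|\vartheta-F|$.
Then $|F_n-F|=|G_n-G|$, and the choice $g(x)=|x|$ in \eqref{ibp} shows that
$\int G_n=U_n(0)$ and $\int G=U(0)$. Applying \eqref{ibp} to an arbitrary
$1$-Lipschitz $g$, we obtain
$$
\kappa(\cA_n,\gamma)\le\int|G_n-G|\,dt=U_n(0)-U(0)+2\int(G-G_n)^+\,dt .
$$
The last integrand tends to $0$ almost everywhere and is dominated by $G$.
The right-hand side therefore tends to $0$.
\end{proof}

\noindent{\bf Remarks}. The proof in \cite{CCS} first shows that
$\E\kappa(\cA_n,\gamma)\to0$, by a truncation, a tail estimate and an
Arzel\`a--Ascoli net. It then applies \eqref{DEV} again, to $\kappa$ itself,
and makes a separate second-moment estimate for the gaps in the subsequence.
The functions $|x-t|$ make all these steps unnecessary. Their positivity
fills the gaps, their derivatives recover the distribution function, and
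their growth controls the tails.

The ingredients have earlier sources. The computation behind \eqref{varU} is
the one made in \cite{CCS}. The use of a variance bound and a subsequence, for
one bounded Lipschitz test function at a time, is the method of Lacey and
Philipp \cite{LP}. Filling the gaps by monotonicity is familiar from
Etemadi's proof of the strong law \cite{E}. It is known that pointwise
convergence of the functions $U_n$ characterises Kantorovich convergence, see
Liu and Pag\`es \cite[Section 4]{LiuP}. The deterministic half of the proof
reproves the implication we need, and its last line is Scheff\'e's argument.
Our contribution is to combine these facts into a direct proof.

The Kantorovich form of the theorem was obtained for expanding interval maps
in \cite{CC}. Versions for lattice Gibbs measures and for random dynamical
systems appear in \cite{CCR} and \cite{Sal}.

\appendix
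\section{Besov regularity of the invariant density for 1D maps}\label{s:besov}

This appendix concerns the regularity condition under which
\cite[Section 6]{CCS} treats kernel density estimation. Let $f$ be an interval
map in Young's class \cite{Y}, with $1<B:=\|f'\|_\infty<\infty$. We start from
the same description of this class as \cite[Appendix C]{CCS}. Partitions and
identities between densities are understood modulo Lebesgue-null sets.

\begin{itemize}
\item[(a)] An interval $\Lambda$ is partitioned into intervals $\Lambda_j$
with return times $R_j\ge1$. For $k\le R_j$, the map $f^k$ is a
diffeomorphism from $\Lambda_j$ onto its image, and
$f^{R_j}(\Lambda_j)=\Lambda$.
\item[(b)] For some $\theta>0$, the sum $\sum_je^{\theta R_j}|\Lambda_j|$ is
finite.
\item[(c)] The return map $f^R$ has a positive bounded invariant density
$\varphi$, normalised by $\sum_jR_j\int_{\Lambda_j}\varphi=1$. The invariant
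density of $f$ is $\Phi=\sum_j\sum_{0\le k<R_j}a_{kj}$, where
$a_{kj}(f^kx)=\varphi(x)/|(f^k)'(x)|$ for $x\in\Lambda_j$, and $a_{kj}=0$
outside $f^k(\Lambda_j)$.
\item[(d)] There are $C_0\ge1$ and $\alpha\in\,]0,1[$ such that, for all $j$,
$k<R_j$ and $y,y'\in f^k(\Lambda_j)$,
$$|a_{kj}(y')/a_{kj}(y)-1|\le C_0\,\alpha^{s(y,y')}.$$
\end{itemize}

Here $s$ is the separation time of \cite{Y}, counted in iterates of $f$. The
only feature of its definition that we need is best stated on the tower. The
tower is the disjoint union of the cells $\Lambda_j\times\{k\}$,
$0\le k<R_j$. The tower map $T$ sends a point $(x,k)$ of such a cell to
$(x,k+1)$ if $k+1<R_j$, and to $(f^{R_j}x,0)$ otherwise. The projection
$p(x,k)=f^kx$ is injective on each cell, and $p\circ T=f\circ p$. Orbits are
not separated while they visit the same cells: if $T^iz$ and $T^iz'$ lie in a
common cell for each $0\le i\le q$, then $s(p(z),p(z'))\ge q$.

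\begin{theorem}\label{t:besov}
Let $0<\tau\le\min\{1,\theta/\log B\}$ and $\tau<\log\alpha^{-1}/\log B$.
Then there is a constant $C$ such that
$$
\int|\Phi(y)-\Phi(y-\delta)|\,dy\le C|\delta|^\tau
\qquad\text{for all }\delta\in\R .
$$
\end{theorem}

\noindent{\bf Remark}. Theorem C.1 of \cite{CCS} has the same conclusion in
the smaller range
$0<\tau<\min\{\log\alpha^{-1}/(2\log B),\ \frac14(\min\{1,\theta/\log B\})^3\}$.

\begin{proof}
Let $\nu$ be the measure on the tower given by $\varphi(x)\,dx$ on every
cell. By (c), it is a $T$-invariant probability measure. Let $r$ be the time
left until the next return, so that $r=R_j-k$ on $\Lambda_j\times\{k\}$.
Since $B^\tau\le e^\theta$, property (b) gives
$$
\int B^{\tau r}d\nu\le\|\varphi\|_\infty\sum_j|\Lambda_j|
\sum_{i=1}^{R_j}e^{\theta i}<\infty .
$$

Let $\cP_q$ be the partition of the tower according to the cells visited at
times $0,\dots,q$. On $Z\in\cP_q$ the function $r\circ T^q$ has a constant
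value $r_Z$. By (a), $I_Z=p(Z)$ is an interval, which $f^{q+r_Z}$ maps
diffeomorphically onto $\Lambda$. Hence $|I_Z|\ge|\Lambda|B^{-q-r_Z}$, and
\begin{equation}\label{lengths}
\sum_{Z\in\cP_q}\frac{\nu(Z)}{|I_Z|^\tau}\le
\frac{B^{\tau q}}{|\Lambda|^\tau}\int B^{\tau r\circ T^q}d\nu=C_1B^{\tau q}.
\end{equation}
By the invariance of $\nu$, the constant $C_1$ is finite and independent
of $q$.

For $Z\in\cP_q$ contained in $\Lambda_j\times\{k\}$, put
$a_Z=a_{kj}\one_{I_Z}$. Then $\Phi=\sum_{Z\in\cP_q}a_Z$, and the mean of
$a_Z$ over $I_Z$ is $m_Z=\nu(Z)/|I_Z|$. Averaging (d) over $y'\in I_Z$ gives
\begin{equation}\label{osc}
|a_Z-m_Z|\le C_0\,\alpha^q\,a_Z\quad\text{on }I_Z .
\end{equation}
So the functions $\Phi_q=\sum_{Z\in\cP_q}m_Z\one_{I_Z}$ converge to $\Phi$ in
$L^1$.

For $q\ge1$, let $Z^-$ be the element of $\cP_{q-1}$ containing $Z$. For
$q=0$, set $m_{Z^-}=0$. The intervals $I_Z$ with a given $Z^-$ partition
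$I_{Z^-}$, so telescoping the sequence $(\Phi_q)$ gives, in $L^1$,
$$
\Phi=\sum_{q\ge0}\ \sum_{Z\in\cP_q}(m_Z-m_{Z^-})\,\one_{I_Z},
\qquad |m_Z-m_{Z^-}|\le C_0\,\alpha^{q-1}m_Z .
$$
The bound on the coefficients is trivial for $q=0$. For $q\ge1$ it is
\eqref{osc} for $Z^-$, averaged over $I_Z$.

Finally, since $\tau\le1$, every bounded interval $I$ satisfies
$$
\int|\one_I(y)-\one_I(y-\delta)|\,dy=2\min\{|I|,|\delta|\}
\le2|\delta|^\tau|I|^{1-\tau}.
$$
We apply this to each term of the series and use \eqref{lengths}:
$$
\int|\Phi(y)-\Phi(y-\delta)|\,dy\le
\frac{2C_0C_1}{\alpha}\,|\delta|^\tau\sum_{q\ge0}(\alpha B^\tau)^q .
$$
The series converges because $\alpha B^\tau<1$.
\end{proof}

\noindent{\bf Remarks}. The proof in \cite{CCS} follows the pair
$(y,y-\delta)$ until it separates, distinguishes four cases, and needs a
H\"older bound for the invariant measure. Estimate \eqref{lengths} replaces
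this analysis. Expanding a Besov function in indicators of nested intervals is
an established technique, going back to de Souza's atoms. See Smania
\cite{Sm}, and Arbieto and Smania \cite{AS} for its use with piecewise
expanding maps.

\end{document}
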